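\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Zt}{{}^{(1)}\tilde Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{All algebraic types of the thirty-component field strength\\ in general metric-affine geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curvature of a four-dimensional metric-affine geometry contains an irreducible part with thirty components, which Bahamonde, Gigante Valcarcel and Senovilla classified by its most highly aligned principal null directions (PNDs). We determine every possible list of multiplicities of all its PNDs, which is the full analogue of the Petrov symbol. There are exactly 105 nonzero types, 88 with finitely many PNDs and 17 with infinitely many. Fifteen of them are missing from the previous classification, including tensors with four and with five doubly aligned PNDs. We prove the conjecture that a PND always exists and that a single PND must be repeated, and we find the sharp number of simple PNDs in every case. In particular, the known bound of twenty PNDs is attained, and there are ten algebraically general types. Every type is realised by an affine connection on Minkowski space.
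\end{abstract}

\maketitle

\section{Introduction}

The Petrov type of the Weyl tensor is the list of multiplicities of its principal null directions (PNDs), and each of the five partitions of four occurs~\cite{Penrose}. Penrose and Rindler extended this approach to any totally symmetric spinor, by attaching to it an algebraic curve on the complexified celestial sphere~\cite{PR}. Milson, Coley, Pravda and Pravdov\'a showed that, for an irreducible tensor, the level of alignment of a null direction is the multiplicity of the corresponding point of this curve~\cite{MCPP}. When the spinor has indices of both kinds, however, the degree of the curve does not fix the number of its real points, and the possible lists of multiplicities have to be found by other means.

This problem arises in Metric-Affine Gravity (MAG)~\cite{Hehl}, where the curvature has eleven irreducible parts~\cite{McCrea}. Ten of them are scalars or follow the classifications of the Faraday, Ricci and Weyl tensors~\cite{BG,BGS}. The remaining one, $\Zt_{\lambda\rho\mu\nu}$, is a field strength of the traceless nonmetricity tensor and has thirty components. Bahamonde, Gigante Valcarcel and Senovilla~\cite{BGS} sorted it into sixteen main types, mostly according to its two most highly aligned PNDs, and their scheme has since been applied to gravitational waves~\cite{waves}.

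Three points remain unsettled in Ref.~\cite{BGS}. First, it is conjectured, but not proved, that there are no tensors without PNDs (Type $\emptyset$) or with just one PND of the lowest class (Type I*). Second, a generic tensor is shown to have at most twenty PNDs, but the numbers that actually occur are not found, either in general or within most of the special types. Third, the analysis of repeated PNDs concludes that a finite set of doubly aligned PNDs has at most three elements. We shall see that this conclusion is incorrect.

The second point belongs to the study of zeros of polynomials in $z$ and $\bar z$. For degrees $p>q\geq1$ in these two variables, Khavinson, Lundberg and Perry obtained the bound $p^2+q^2$ under a coprimality assumption~\cite{KLP}. Lundberg, Rosen and Zhang recently proved that any finite zero set has at most $\min\{p^2+q^2,(4q+1)p-5q\}$ points~\cite{LRZ}. In our case, $(p,q)=(4,2)$, this is again twenty. Their examples are designed for large $p$ and do not decide whether twenty is reached. Neither work determines the possible lists of multiplicities.

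In this work we settle all three points by finding the complete list of types, given in Table~\ref{tab:types}. We prove that no other type exists and construct a tensor of each type in the list.

The paper is organised as follows. Sec.~\ref{sec:poly} translates the problem into one about a polynomial on the celestial sphere, and Sec.~\ref{sec:constraints} derives general constraints on its zeros. The classification is carried out in Sec.~\ref{sec:class} and applied to metric-affine geometries in Sec.~\ref{sec:appl}. We conclude in Sec.~\ref{sec:concl}. A perturbation lemma needed for the least special types is proved in the Appendix. We use the signature $(+,-,-,-)$ and the tetrad conventions of Ref.~\cite{BGS}, and we abbreviate $\Zt$ to $Z$.

\section{The tensor $\Zt_{\lambda\rho\mu\nu}$ and its alignment polynomial}\label{sec:poly}

The tensor $Z$ is real and traceless, with
\begin{equation}\label{sym}
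Z_{\lambda\rho\mu\nu}=Z_{(\lambda\rho)[\mu\nu]}\,,\qquad Z_{\lambda[\rho\mu\nu]}=0\,.
\end{equation}
Take a null tetrad $\{l,k,m,\bar m\}$ with $k^\mu l_\mu=-m^\mu\bar m_\mu=1$. The null rotation
\begin{equation}
l'=l+\bar z\,m+z\,\bar m+z\bar z\,k\,,\qquad m'=m+z\,k\,,\qquad z=x+iy\,,
\end{equation}
labels the null directions by the Riemann sphere, with $k$ at $z=\infty$. The direction $l'$ is a PND when $f(z):=Z_{\lambda\rho\mu\nu}l'^\lambda l'^\rho l'^\mu m'^\nu$ vanishes. In terms of the fifteen free complex scalars that encode $Z$, one has~\cite{BGS}
\begin{align}
f={}&\Delta_0+4\Delta_1z+2\Delta_2\bar z+6\Delta_3z^2+8\Delta_4z\bar z+\Delta_5\bar z^2+4\Delta_6z^3+12\Delta_7z^2\bar z+4\Delta_8z\bar z^2\nonumber\\
&+\Delta_9z^4+8\Delta_{10}z^3\bar z+6\Delta_{11}z^2\bar z^2+2\Delta_{12}z^4\bar z+4\Delta_{13}z^3\bar z^2+\Delta_{14}z^4\bar z^2\,.\label{f}
\end{align}
Let $V_{p,q}$ be the space of complex polynomials of degree at most $p$ in $z$ and at most $q$ in $\bar z$. Then Eq.~\eqref{f} identifies the tensors $Z$ with the elements of $V_{4,2}$, and we shall specify a tensor by its polynomial. Proper Lorentz transformations act on $V_{p,q}$ as M\"obius maps~\cite{PR},
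\begin{equation}
f(z)\longmapsto(cz+d)^p\,\overline{(cz+d)}^{\,q}f\Big(\frac{az+b}{cz+d}\Big)\,,
\end{equation}
so any three directions can be placed at $0$, $1$ and $\infty$.

The \emph{order} of $f\in V_{p,q}$ at a finite point is the lowest total degree in its Taylor expansion there. Its order at $\infty$ is
\begin{equation}\label{inf}
p+q-\deg f\,,
\end{equation}
where $\deg$ is the total degree. Zeros are always counted on the whole sphere, and orders add under the product $V_{p,q}\times V_{p',q'}\to V_{p+p',q+q'}$.

A PND has alignment class $\mu\in\{1,\dots,6\}$ when the boost order of $Z$ along it is $3-\mu$. The coefficient of $z^a\bar z^b$ in Eq.~\eqref{f} has boost weight $3-a-b$. Hence \emph{the class of a PND is the order of the corresponding zero of $f$}, in agreement with Ref.~\cite{MCPP}. We call zeros of order one \emph{simple}, of order two \emph{double}, and of order at least two \emph{repeated}. A simple zero is \emph{regular} if the Jacobian $|f_z|^2-|f_{\bar z}|^2$ does not vanish there. By the implicit function theorem, if all zeros are regular, then this property and the number of zeros survive small changes of $f$.

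The \emph{type} of a nonzero tensor is the list of the classes of all its PNDs, with an exponent giving the number of PNDs in each class. For instance, $\{3\,2\,1^4\}$ means one PND of Class III, one of Class II, four of Class I and no others. Exponents may be infinite.

\section{Constraints on the number and the classes of the PNDs}\label{sec:constraints}

\subsection{Circles and intersection numbers}

We regard $f\in V_{p,q}$ as a bihomogeneous form $F(z,w)$ on $\mathbb{CP}^1\times\mathbb{CP}^1$, evaluated at $w=\bar z$. Factorisation and coprimality refer to these forms. The order of $f$ at $c$ is the multiplicity of the curve $F=0$ at $(c,\bar c)$. We shall use three elementary facts.

(a) Restriction to the real axis maps $V_{p,q}$ onto the polynomials in $x$ of degree at most $p+q$, with kernel $yV_{p-1,q-1}$. Every circle of the sphere is a M\"obius image of the extended real axis. Thus, if the orders of $f$ at points of a circle add up to more than $p+q$, then $f$ is divisible by the equation of that circle. This equation is an element of $V_{1,1}$ with simple zeros.

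(b) Two curves of bidegrees $(p,q)$ and $(q,p)$ without a common component have intersection number $p^2+q^2$~\cite[Ch.~V, Sec.~1]{Hartshorne}. For the curves of $f$ and $\bar f$, a zero of order $\mu$ contributes at least $\mu^2$, and it contributes exactly one if and only if it is regular. Therefore
\begin{equation}\label{bezout}
\sum_{\text{zeros}}\mu^2\le p^2+q^2\qquad\text{if $f$ and $\bar f$ are coprime.}
\end{equation}

(c) The greatest common divisor $h$ of $f$ and $\bar f$ can be chosen real valued, so that $h\in V_{s,s}$ for some $s$. Then $f=hg$, with $g$ and $\bar g$ coprime. A simple zero of a real function lies on a curve of zeros, so the isolated zeros of $h$ are repeated. By (a), $h$ has at most one isolated zero if $s=1$ and at most two if $s=2$.

\begin{lemma}\label{lem:count}
(i) An element of $V_{2,1}$ with finitely many zeros has at most five. (ii) If the zeros of $f\in V_{4,2}$ are $d$ double ones and $n$ simple ones, with $d$ and $n$ finite, then $4d+n\le20$.
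\end{lemma}

\begin{proof}
In the coprime case both claims follow from Eq.~\eqref{bezout}. Otherwise use (c). In (i), $h\in V_{1,1}$ and $g\in V_{1,0}$ have at most one zero each. In (ii), the zeros of $h$ must be double and cannot be zeros of $g$. Applying Eq.~\eqref{bezout} to $g$ gives $4d+n\le4+10$ if $s=1$, and $4d+n\le8+4$ if $s=2$.
\end{proof}

\subsection{Existence of PNDs}

The conjecture of Ref.~\cite{BGS} follows from the signed count of zeros, a standard tool for polynomials in $z$ and $\bar z$ (see e.g.\ Ref.~\cite{Oka}).

\begin{lemma}\label{lem:index}
A nonzero tensor $Z$ without repeated PNDs has at least two PNDs. Hence Types $\emptyset$ and \textup{I*} do not exist.
\end{lemma}

\begin{proof}
We may assume that there are finitely many PNDs and that $\infty$ is not one of them. Then $f\sim\Delta_{14}z^4\bar z^2$ has winding number two on large circles. So the indices of its zeros, that is, the winding numbers on small circles around them, add up to two.

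At a simple zero we can multiply $f$ by a constant so that $\re f$ has a nonzero gradient. A small circle then meets the curve $\re f=0$ exactly twice. On each of the two resulting arcs $f$ stays in a half-plane, so its argument changes by at most $\pi$. The index is therefore $0$ or $\pm1$, and at least two zeros are needed.
\end{proof}

\subsection{Tensors with three repeated PNDs}

\begin{lemma}\label{lem:conic}
Let $0\neq f\in V_{4,2}$ have three repeated zeros, and let $C$ be the circle through them. If $f$ has a fourth repeated zero outside $C$, then $f=g_1g_2$, where both $g_i\in V_{2,1}$ vanish at all four points. If $f$ has two repeated zeros outside $C$, then $f=g^2$ with $g\in V_{2,1}$.
\end{lemma}

\begin{proof}
Place the three zeros at $0$, $1$ and $\infty$. Then $F$ contains only monomials $z^aw^b$ with $2\le a+b\le4$ and $b\le2$. Hence $F(z,zu)=z^2\Phi(z,u)$, where $\Phi$ has degree at most two in each variable. Since $\Phi$ has a repeated zero at $(1,1)$, it is a combination of the terms $(z-1)^i(u-1)^j$ with $i,j\le2$ and $i+j\ge2$. It follows that
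\begin{equation}
F=(z-1)^2(w-z)^2\,Q\Big(\frac1{z-1},\frac{z}{w-z}\Big)\,,
\end{equation}
where $Q$ has total degree at most two.

The two arguments of $Q$ are holomorphic coordinates on the region $z\ne0,1$, $w\neq z$, which contains $(c,\bar c)$ for every nonreal $c$. A repeated zero outside $C$ is thus a singular point of the conic $Q=0$. So $Q=\ell_1\ell_2$, where both affine functions $\ell_i$ vanish at that point. If there are two such points, $Q$ is a square. Finally, $g_i=(z-1)(\bar z-z)\ell_i$ is a combination of $(z-1)(\bar z-z)$, $\bar z-z$ and $z(z-1)$. These belong to $V_{2,1}$ and vanish at $0$, $1$ and $\infty$.
\end{proof}

\section{Algebraic classification of $\Zt_{\lambda\rho\mu\nu}$}\label{sec:class}

\begin{theorem}
The types of nonzero tensors $Z$ are exactly the $105$ types of Table~\ref{tab:types}. Of these, $88$ have finitely many PNDs and $17$ have infinitely many.
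\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Repeated PNDs & Number $n$ of simple PNDs & Number of types & Name in Ref.~\cite{BGS}\\
\hline
$6$ & $0$ & 1 & N\\
$5$ & $0,\,1,\,\infty$ & 3 & L*, L, L$_e$\\
\hline
$4\,2^\infty$ & $0$ & 1 & F$_e$\\
$4\,2$ & $0,\,\infty$ & 2 & F, F$_e$\\
$4$ & $0,\dots,4,\,\infty$ & 6 & H*, H, H$_e$\\
\hline
$3^2\,2^\infty$ & $0$ & 1 & D$_e$\\
$3^2$ & $0,\,\infty$ & 2 & D, D$_e$\\
$3\,2^\infty$ & $1$ & 1 & M$_e$\\
$3\,2^2$ & $\infty$ & 1 & missing\\
$3\,2$ & $0,\dots,5,\,\infty$ & 7 & M, M$_e$\\
$3$ & $0,\dots,9,\,\infty$ & 11 & K*, K, K$_e$\\
\hline
$2^\infty$ & $0,\,2$ & 2 & B$_e$\\
$2^5$ & $0$ & 1 & missing\\
$2^4$ & $0,\,1,\,2,\,\infty$ & 4 & missing\\
$2^3$ & $0,\dots,8,\,\infty$ & 10 & S if $n=0$, otherwise missing\\
$2^2$ & $0,\dots,12,\,\infty$ & 14 & B, B$_e$\\
$2$ & $0,\dots,16,\,\infty$ & 18 & C*, C, C$_e$\\
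\hline
none & $2,\dots,20,\,\infty$ & 20 & I, I$_e$\\
\hline
\end{tabular}
\caption{All types of the tensor $\Zt_{\lambda\rho\mu\nu}\neq0$. Every integer in each indicated range occurs.}
\label{tab:types}
\end{table}

We first dispose of the tensors with infinitely many repeated PNDs, and then proceed from the highest alignment to the lowest. In each case we derive the restrictions and then realise all the types that they allow. In the examples, the class of $\infty$ is read off from Eq.~\eqref{inf}.

\subsection{Infinitely many repeated PNDs}\label{sec:dbl}

In this case the curve $F=0$ has infinitely many singular points on the sphere $w=\bar z$. So $f$ has a repeated irreducible factor $A$ with infinitely many zeros. These are also zeros of $\bar A$, so $A$ is proportional to $\bar A$ and can be taken real, of bidegree $(s,s)$. Since $A^2$ divides $f$, we have $s=1$, and $A=0$ is a circle. Thus $f=A^2\chi$ with $\chi\in V_{2,0}$.

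The two roots of $\chi$ may be equal or distinct, and each lies on or off the circle. This gives exactly five types:
\begin{equation}
\{4\,2^\infty\}:\ y^2,\quad \{3^2\,2^\infty\}:\ zy^2,\quad \{3\,2^\infty 1\}:\ (z-i)y^2,\quad \{2^\infty\}:\ (z-i)^2y^2,\quad \{2^\infty1^2\}:\ (z^2+1)y^2 .
\end{equation}
From now on there are finitely many repeated PNDs. We write $d$ for the number of double PNDs and $n$ for the number of simple ones.

\subsection{Highest class VI, V or IV}

Place a PND of the highest class $\mu$ at $\infty$, so that $\deg f=6-\mu$.

For $\mu=6$, $f$ is constant and the type is $\{6\}$. For $\mu=5$, $f$ is an affine map of the real plane, whose zero set is empty, a point or a line. The types $\{5\}$, $\{5\,1\}$ and $\{5\,1^\infty\}$ are realised by $x+i$, $z$ and $y$.

For $\mu=4$, $f$ is an arbitrary complex polynomial of degree two in $x$ and $y$. If it has a double zero, we move it to the origin. Then $f$ is homogeneous, and any other zeros in the plane fill lines. The types are $\{4\,2\}$ and $\{4\,2\,1^\infty\}$, realised by $z^2$ and $xy$.

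Otherwise the type is $\{4\,1^n\}$. Suppose that $n$ is finite. If $\re f$ and $\im f$ are coprime, B\'ezout's theorem in the plane gives $n\le4$. If not, their common factor cannot be linear, so $f$ is a multiple of a real quadratic. Such a polynomial has no isolated simple zero, and $n=0$.

The value $n=\infty$ is realised by $z\bar z-1$. For finite $n$, take $f=y-x^2+iv$ with $v$ real of degree at most two. The restriction $v(x,x^2)$ is an arbitrary real polynomial of degree at most four, so it can have any number $n\le4$ of distinct real roots. The corresponding zeros are simple, because $\re f$ has a nonzero gradient.

\subsection{Highest class III}

With a PND of Class III at $\infty$, $f$ has degree three in $x$ and $y$. The only restriction is the absence of $\bar z^3$, which means that the cubic part $f_3$ is divisible by $z$.

If there is a second PND of Class III, we move it to the origin and $f$ becomes homogeneous. As before, the types are $\{3^2\}$ and $\{3^2\,1^\infty\}$, realised by $z^3$ and $z^2y$.

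Otherwise the type is $\{3\,2^d1^n\}$. A line through two double zeros divides $f$, by (a). Three collinear double zeros would make this line a double factor, which is the case of Sec.~\ref{sec:dbl}. Three noncollinear ones would make $f$ a multiple of a product of three real lines, and then $f_3$ would not be divisible by $z$. Hence $d\le2$, and $d=2$ forces $n=\infty$.

Suppose that $n$ is finite. If $\re f$ and $\im f$ are coprime, B\'ezout's theorem gives $4d+n\le9$. If not, their greatest common divisor has finitely many real zeros, so its degree is even and equals two. Its zeros are repeated and the remaining factor is affine, so $n\le1$. In all cases $n\le9$ for $d=0$ and $n\le5$ for $d=1$.

Four of the allowed types are given by
\begin{equation}
\{3\,2^2\,1^\infty\}:\ z(z-1)y,\quad\{3\,2\,1^\infty\}:\ z(z-i)y,\quad\{3\,1^\infty\}:\ (z^2+1)y,\quad\{3\}:\ z^2(1+z\bar z)(x+iz\bar z)\,,
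\end{equation}
where in the last example the PND is at the origin.

For the others, let $u$ and $v$ be real cubics whose cubic parts $u_3$ and $v_3$ are linearly independent. Then $u_3+iv_3$ has a linear factor that is not a multiple of a real one. We take its real and imaginary parts as new coordinates $x$ and $y$. This turns $u+iv$ into an element of $V_{4,2}$ of degree three, without changing the orders of its zeros. It therefore suffices to choose suitable pairs $u,v$.

\begin{itemize}
\item For $\{3\,1^n\}$ with $1\le n\le9$, take $u=y-x^3$. On $u=0$, the monomials $1,x,x^2,y,xy,x^2y,y^2,xy^2,y^3$ become $1,x,\dots,x^7,x^9$. Choose a real polynomial of degree nine with exactly $n$ distinct real roots, and remove its $x^8$ term by a translation. It is the restriction of a cubic $v$ containing $y^3$. The $n$ zeros are simple, since $u$ has a nonzero gradient.
\item For $\{3\,2\,1^n\}$ with $0\le n\le5$, take $u=y^2-x^3$, whose zero set is $(x,y)=(t^2,t^3)$. The monomials $x^2,xy,y^2,x^2y,xy^2,y^3$ become $t^4,\dots,t^9$. Choose their combination $v$ that restricts to $t^{9-n}(t-1)\cdots(t-n)$; it contains $y^3$. The origin is a double zero, and the other $n$ zeros are simple.
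\end{itemize}

\subsection{Highest class II, with at least four double PNDs}

The remaining types have the form $\{2^d1^n\}$. For $0\le d\le4$, the value $n=\infty$ is realised by
\begin{equation}\label{circle}
f=y\,(z-c_1)(z-c_2)(z-c_3)(\bar z-\bar c_4)\,,
\end{equation}
where the $c_i$ are distinct and exactly $d$ of them are real.

Let $d\ge5$ and select five double zeros. They do not lie on one circle $A=0$. Indeed, by (a) we would have $f=Ag$, with $g\in V_{3,1}$ vanishing at five points of the circle, and then $A^2$ would divide $f$. Consequently, the circle through some three of them misses the other two. (If four are concyclic, take two of those and the fifth; otherwise take any three.) By Lemma~\ref{lem:conic}, $f=g^2$. Every zero is then repeated, so there are finitely many, and Lemma~\ref{lem:count}(i) shows that the type is $\{2^5\}$.

Let $d=4$ with $n$ finite. By (a), the four double zeros are not concyclic, so $f=g_1g_2$ as in Lemma~\ref{lem:conic}. Each factor has at most one further zero, by Lemma~\ref{lem:count}(i). Hence $n\le2$, although the intersection count alone would allow four.

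To realise these types, consider
\begin{equation}
g_t=z^2-\bar z+tz(z\bar z-1)=(tz^2-1)\bar z+z(z-t)\ \in V_{2,1}\,,\qquad t\in\{-1,0,2\}\,.
\end{equation}
The two coefficients in the second expression are coprime. So the curve of $g_t$ is the graph of a rational map; it is smooth and irreducible, all its zeros are simple, and Eq.~\eqref{bezout} applies.

Each $g_t$ vanishes at $0$ and at the three cube roots of unity. On the real axis $g_t=x(x-1)(1+t+tx)$. Thus the fifth zero of $g_0$ is $\infty$, and that of $g_2$ is $-3/2$. The linear part of $g_{-1}$ at the origin is $2iy$, so this zero is not regular and contributes at least two to the intersection number five. Hence $g_{-1}$ has only four zeros. We obtain
\begin{equation}
\{2^4\}:\ g_{-1}^2\,,\qquad\{2^4\,1\}:\ g_{-1}g_0\,,\qquad\{2^4\,1^2\}:\ g_0g_2\,,\qquad\{2^5\}:\ g_0^2\,.
\end{equation}
The last tensor is particularly simple. Its only nonzero scalars are
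\begin{equation}
\Delta_5=\Delta_9=1\,,\qquad\Delta_7=-\tfrac16\,,
\end{equation}
and its five PNDs of Class II lie at $0$, $\infty$ and the cube roots of unity.

\subsection{Highest class II or I, with at most three double PNDs}\label{sec:low}

The case $n=\infty$ is covered by Eq.~\eqref{circle}. For finite $n$, Lemmas~\ref{lem:count} and~\ref{lem:index} give $n\le20-4d$, with $n\ge2$ if $d=0$. We now show that there is no other restriction.

The idea is to multiply a polynomial of lower bidegree by the equation of a circle, and then break the circle into isolated zeros by a small perturbation. This is in the spirit of Harnack's construction of real algebraic curves~\cite{Harnack}, and of the splitting of an Einstein ring into images. The following form of it, which retains prescribed double zeros and controls the exact number of simple ones, is proved in the Appendix.

\begin{lemma}\label{lem:ring}
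Let $g\in V_{p,q}$ have exactly $N$ zeros, all regular. Put $e=p+q$, and let $0\le d\le\min\{3,N,e-1\}$. For every integer $j$ with $0\le j\le2e+2-3d$, there is an $f\in V_{p+1,q+1}$ whose zeros are exactly $d$ double ones and $N-d+j$ simple ones. If $d=0$ and $j$ is even, all of them can be taken regular.
\end{lemma}

We first need elements of $V_{3,1}$ with $N$ regular zeros, for $N=2,4,6,8,10$. The first four values follow from Lemma~\ref{lem:ring}, applied to $z^2-1\in V_{2,0}$ with $d=0$ and $j=0,2,4,6$. For $N=10$ we use the three-mass gravitational lens of Mao, Petters and Witt~\cite{MPW},
\begin{equation}
g_*=\big(z^3-\tfrac14\big)\bar z-z^2\,.
\end{equation}
It vanishes at the origin and not at $\infty$. Its other zeros satisfy $z^3(|z|^2-1)=|z|^2/4$, so $z^3$ is real. Writing $z=t\omega$ with $t$ real and $\omega^3=1$, we get $t^3-t=1/4$, which has three real roots. Thus $g_*$ has ten zeros. Since $g_*$ is irreducible and the intersection number in (b) is ten, all of them are regular.

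Applying Lemma~\ref{lem:ring} with $(p,q)=(3,1)$ now gives the following values of $n$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & Range of $j$ & Values of $N$ used & Resulting $n=N-d+j$\\
\hline
0 & 0--10 & 2, 10 & 2--12, 10--20\\
1 & 0--7 & 2, 10 & 1--8, 9--16\\
2 & 0--4 & 2, 6, 10 & 0--4, 4--8, 8--12\\
3 & 0--1 & 4, 6, 8, 10 & 1--2, 3--4, 5--6, 7--8\\
\hline
\end{tabular}
\end{center}
Only $\{2\}$ and $\{2^3\}$ are left. They are realised by $z^2(1+z\bar z)^2$ and $z^2(z-1)^2$, respectively. This completes the proof of the theorem. \hfill$\square$

\medskip
The extreme type $\{1^{20}\}$ has an explicit representative,
\begin{equation}
f=(z\bar z-1)\,g_*+\delta z^4\,,
\end{equation}
for any sufficiently small real $\delta\ne0$. Its nonzero scalars are
\begin{equation}
\Delta_2=\tfrac18\,,\quad\Delta_3=\tfrac16\,,\quad\Delta_8=-\tfrac1{16}\,,\quad\Delta_9=\delta\,,\quad\Delta_{10}=-\tfrac14\,,\quad\Delta_{14}=1\,.
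\end{equation}
Indeed, $g_*=-\bar z/4$ on the unit circle, so the ten zeros of $g_*$ lie off the circle and persist. Near the circle, $f=0$ is equivalent to
\begin{equation}
|z|^2-1+\delta\re(z^4/g_*)=0\,,\qquad\im(z^4/g_*)=0\,.
\end{equation}
At $\delta=0$ this system reduces to $z=e^{i\theta}$ and $\sin5\theta=0$. Its ten solutions are nondegenerate and also persist.

\subsection{General, exceptional and previously missing types}

\emph{Exactly ten types contain an open set of tensors, namely $\{1^2\},\{1^4\},\dots,\{1^{20}\}$.} Evaluation at any point of the sphere is a surjective map on $V_{4,2}$. Hence, by Sard's theorem, the tensors whose PNDs are all regular are dense. Regular zeros have index $\pm1$ and the indices add up to two, so their number is even, as anticipated in Ref.~\cite{BGS}. Conversely, Sec.~\ref{sec:low} realises each even number from 2 to 20 with regular zeros, and these are stable.

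\emph{A tensor with infinitely many PNDs has at most ten isolated ones, and this bound is sharp.} Write $f=hg$ as in (c), so that $g$ has finitely many zeros. If $s=1$, then $h=v_\mu l'^\mu$ for a spacelike vector $v$. Its zeros form a circle, and $g$ has at most ten zeros. If $s=2$, then $h=S_{\mu\nu}l'^\mu l'^\nu$ for a symmetric traceless tensor $S$, and $h$ and $g$ have at most two isolated zeros each. The bound is attained by $(z\bar z-1)g_*$. In particular, every curve of PNDs of $Z$ is a curve of aligned directions of a vector or of a Ricci-type tensor.

Finally, we compare with the case analysis of Ref.~\cite{BGS}. When the highest class is II and there are finitely many double PNDs, that analysis allows a third one only in six cases, which make up Type S. In each of them $f$ is a multiple of a product of two factors from $\{z,\bar z\}$ and two from $\{z+B,\bar z+\bar B\}$, with $B\neq0$, so the type is $\{2^3\}$. The analysis also takes the Class II PND of a Type M tensor to be unique unless there are infinitely many. The fifteen types
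\begin{equation}
\{3\,2^2\,1^\infty\}\,,\qquad\{2^5\}\,,\qquad\{2^4\,1^n\}\ \ (n=0,1,2,\infty)\,,\qquad\{2^3\,1^n\}\ \ (n=1,\dots,8,\infty)
\end{equation}
therefore have to be added.

\section{Algebraic types of metric-affine geometries}\label{sec:appl}

Every type in Table~\ref{tab:types} occurs throughout some metric-affine geometry. Take Minkowski space with Cartesian coordinates $x^\mu$, a constant traceless tensor $Z$ satisfying Eq.~\eqref{sym}, and the connection
\begin{equation}
\tilde\Gamma^\lambda{}_{\rho\nu}=\tfrac12Z^\lambda{}_{\rho\mu\nu}\,x^\mu\,.
\end{equation}
Its curvature is
\begin{equation}
\tilde R^\lambda{}_{\rho\mu\nu}=Z^\lambda{}_{\rho\mu\nu}+\tilde\Gamma^\lambda{}_{\sigma\mu}\tilde\Gamma^\sigma{}_{\rho\nu}-\tilde\Gamma^\lambda{}_{\sigma\nu}\tilde\Gamma^\sigma{}_{\rho\mu}\,.
\end{equation}
The quadratic terms form a commutator of two endomorphisms that are symmetric with respect to the metric. They are therefore antisymmetric in $\lambda$ and $\rho$. Hence $\tilde R_{(\lambda\rho)\mu\nu}=Z_{\lambda\rho\mu\nu}$, and $\Zt=Z$ at every point. No field equations are imposed in this construction.

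By contrast, few types are compatible with a static and spherically symmetric space-time. There one has $f=4z\,\Pi(z\bar z)$, with $\Pi(\sigma)=\Delta_1+3\Delta_7\sigma+\Delta_{13}\sigma^2$~\cite{BGS}. Each positive root of $\Pi$ gives a circle of PNDs, whose class is the multiplicity of the root. In the present notation, the cases found in Ref.~\cite{BGS} are
\begin{equation}
\{1^2\}\,,\quad\{1^\infty\}\,,\quad\{2^\infty1^2\}\,,\quad\{3\,1\}\,,\quad\{3\,1^\infty\}\,,\quad\{3^2\}\,,\quad\{5\,1\}\,.
\end{equation}
For the Reissner-Nordstr\"om-like black holes considered there, with real integration constants, the stated scalars have $\Delta_{13}=0$, $\Delta_7$ real and $\Delta_1$ purely imaginary. Wherever $\Delta_1\Delta_7\ne0$, the root of $\Pi$ is thus imaginary. The type is $\{3\,1\}$, that is, Type K rather than the exceptional Type K$_e$ assigned in that work.

\section{Conclusions}\label{sec:concl}

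We have determined all possible lists of multiplicities of the PNDs of $\Zt_{\lambda\rho\mu\nu}$. The outcome is the 105 types of Table~\ref{tab:types}, together with the zero tensor. The table proves the conjectured absence of Types $\emptyset$ and I*, gives the exact range of the number of simple PNDs for every pattern of repeated ones, and adds fifteen types to the earlier scheme. One practical consequence is that $\Delta_0=0$ can be imposed at any point by a choice of tetrad. If there is no repeated PND, then $\Delta_0=\Delta_{14}=0$ can be imposed.

The proofs use only the algebraic symmetries of the tensor, so they apply to any totally symmetric spinor with four unprimed and two primed indices. As with the Petrov classification, a type generally contains many Lorentz orbits, and the superenergy refinements of Ref.~\cite{BGS} can still be applied to each PND. Which types are compatible with the field equations of a given model of MAG remains open.

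\appendix

\section{Breaking a circle of PNDs}

We prove Lemma~\ref{lem:ring}. Put $r=2e+2-3d$. For a polynomial in the real variable $x$, a bar denotes conjugation of the coefficients.

\subsection{Preparation}

Apply a M\"obius map that sends $d$ zeros of $g$ to finite real points $x_1,\dots,x_d$. Let $P(x)=\prod_i(x-x_i)$, with $P=1$ if $d=0$. On the real axis $g=P\gamma$, with $\deg\gamma\le e-d$.

Restriction to the axis is surjective, so a small change of $g$ produces any prescribed small change of $\gamma$. Such a change keeps the zeros $x_i$ and leaves $g$ with $N$ regular zeros. We may therefore assume that $\gamma$ has degree exactly $e-d$ and is coprime to $\bar\gamma$. Then the $x_i$ are the only zeros of $g$ on the extended real axis.

Let $\kappa$ be a complex polynomial of degree at most $e+2-2d$. There is a $K_\kappa\in V_{p+1,q+1}$, depending linearly on $\kappa$, which restricts to $P^2\kappa$ on the axis and has order at least two at each $x_i$. To construct it, take any extension $K_0$ of $P^2\kappa$ and subtract $yK_1$, where $K_1\in V_{p,q}$ agrees with $\partial_yK_0$ at the $x_i$.

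Consider the real-linear map
\begin{equation}
\Lambda(\kappa)=\im(\kappa\bar\gamma)\,,
\end{equation}
which takes values in the real polynomials of degree at most $r$. By coprimality, its kernel consists of the products of $\gamma$ with real polynomials of degree at most $2-d$, and has dimension $3-d$. The rank is then $2(e+3-2d)-(3-d)=r+1$. Hence $\Lambda$ is surjective.

Choose a real polynomial $R$ of degree exactly $r$ with exactly $j$ distinct real roots other than the $x_i$, as follows.
\begin{itemize}
\item If $d\geq1$, take $j$ simple roots and put the remaining $r-j$ roots at $x_1$.
\item If $d=0$, then $r$ is even. For even $j$, take $j$ simple real roots. For odd $j$, take one double and $j-1$ simple real roots. Take the remaining roots to be nonreal.
\end{itemize}
Fix $\kappa_0$ with $\Lambda(\kappa_0)=R$, and set
\begin{equation}
f=y\,g+\delta K_\kappa\,,
\end{equation}
with $\kappa$ close to $\kappa_0$ and $\delta\neq0$ real and small. All estimates below are uniform in such $\kappa$.

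\subsection{Location of the zeros}

Since $\im(f\bar g)=\delta\im(K_\kappa\bar g)$, every zero of $f$ is a zero of $\im(K_\kappa\bar g)\in V_{e+1,e+1}$. On the real axis this polynomial equals $P^3\Lambda(\kappa)$, which has the full degree $2e+2$. So it does not vanish at $\infty$, and all zeros of $f$ lie in a fixed disc $|z|<M$. We enlarge $M$ so that the disc contains all real roots of $PR$.

The $N-d$ zeros of $g$ off the axis are regular zeros of $yg$, and they give $N-d$ regular zeros of $f$. Each $x_i$ is a zero of $f$ of order exactly two, because the quadratic part of $yg$ there is nonzero. As $\delta\to0$, all other zeros of $f$ approach the segment $[-M,M]$.

Put $\varrho=(P(x)^2+y^2)^{1/2}$. The $x_i$ are regular zeros of $g$ and repeated zeros of $K_\kappa$. Hence, in a thin neighbourhood of the segment, $|g|\ge c\varrho$ and $|K_\kappa|\le C\varrho^2$ for some positive constants $c$ and $C$. A zero of $f$ in this neighbourhood, other than the $x_i$, therefore satisfies $|y|\le(C/c)|\delta|\varrho$. For small $\delta$ it must have the form
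\begin{equation}
y=tP(x)\,,\qquad P(x)\ne0\,,\qquad t=O(\delta)\,.
\end{equation}

On the axis, $g$ and $\partial_yK_\kappa$ are divisible by $P$, and $K_\kappa$ is divisible by $P^2$. So the substitution $y=tP(x)$ gives
\begin{equation}
g=P\,\hat g(x,t)\,,\qquad K_\kappa=P^2\hat K(x,t)\,,\qquad f=P^2\big(t\hat g+\delta\hat K\big)\,,
\end{equation}
where $\hat g$ and $\hat K$ are polynomials with $\hat g(x,0)=\gamma$ and $\hat K(x,0)=\kappa$. For $|x|\le M$ and small $t$ we have $\hat g\neq0$. The remaining zeros of $f$ are thus the solutions, with $P(x)\ne0$, of
\begin{equation}\label{system}
t+\delta\re\big(\hat K/\hat g\big)=0\,,\qquad\im\big(\hat K\,\overline{\hat g}\big)=0\,.
\end{equation}
The first equation has a unique small solution $t=\tau(x,\kappa,\delta)$, which is smooth and vanishes at $\delta=0$. Inserting it in the second one leaves a single real equation $\rho(x,\kappa,\delta)=0$, where $\rho$ is smooth and
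\begin{equation}
\rho(x,\kappa,0)=\Lambda(\kappa)(x)\,.
\end{equation}

\subsection{Number of zeros}

Let $\xi_1,\xi_2,\dots$ be all the distinct real roots of $R$, with multiplicities $\nu_1,\nu_2,\dots$. We impose
\begin{equation}\label{jets}
\partial_x^{\,b}\rho(\xi_a,\kappa,\delta)=0\qquad\text{for all $a$ and }0\le b<\nu_a\,.
\end{equation}
At $\delta=0$ these conditions are real-linear in $\kappa$ and hold for $\kappa_0$. They are independent by Hermite interpolation, since $\Lambda$ is surjective and $\sum_a\nu_a\le r$. The implicit function theorem then provides $\kappa(\delta)\to\kappa_0$ satisfying Eq.~\eqref{jets} for all small $\delta$.

With this choice, $\rho$ tends to $R$ on $[-M,M]$ together with its derivatives. Near $\xi_a$ its derivative of order $\nu_a$ does not vanish, so by Rolle's theorem $\xi_a$ is its only zero there. Away from the $\xi_a$ it has no zeros. A root $\xi_a$ equal to some $x_i$ gives no new point. Each of the other $j$ roots gives one zero of $f$, which is simple because $\partial_yf=g+O(\delta)\neq0$ there. Altogether $f$ has $d$ double zeros and $N-d+j$ simple ones.

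If $d=0$ and $j$ is even, all the zeros of $\rho$ are simple roots. The Jacobian of the system~\eqref{system} is then nonzero at each solution, so the corresponding zeros of $f$ are regular. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Penrose} R.~Penrose, ``A spinor approach to general relativity,'' Annals Phys. {\bf 10} (1960) 171.

\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time}, Vols.~1 and 2 (Cambridge University Press, 1984 and 1986), Chs.~1 and 8.

\bibitem{MCPP} R.~Milson, A.~Coley, V.~Pravda and A.~Pravdov\'a, ``Alignment and algebraically special tensors in Lorentzian geometry,'' arXiv:gr-qc/0401010.

\bibitem{Hehl} F.~W.~Hehl, J.~D.~McCrea, E.~W.~Mielke and Y.~Ne'eman, Phys. Rept. {\bf 258} (1995) 1.

\bibitem{McCrea} J.~D.~McCrea, Class. Quant. Grav. {\bf 9} (1992) 553.

\bibitem{BG} S.~Bahamonde and J.~Gigante Valcarcel, ``Algebraic classification of the gravitational field in Weyl-Cartan space-times,'' arXiv:2305.05501.

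\bibitem{BGS} S.~Bahamonde, J.~Gigante Valcarcel and J.~M.~M.~Senovilla, ``Algebraic classification of the gravitational field in general metric-affine geometries,'' arXiv:2409.07153.

\bibitem{waves} ``Gravitational waves in Cubic Metric-Affine Gravity,'' arXiv:2511.03574.

\bibitem{KLP} D.~Khavinson, E.~Lundberg and S.~Perry, ``On the valence of logharmonic polynomials,'' arXiv:2302.04339.

\bibitem{LRZ} E.~Lundberg, Z.~Rosen and T.~Zhang, ``On the number of zeros of polyanalytic polynomials,'' arXiv:2611.13278.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry} (Springer, 1977).

\bibitem{Oka} M.~Oka, ``Intersection theory on mixed curves,'' arXiv:1104.3386.

\bibitem{Harnack} A.~Harnack, ``\"Uber die Vieltheiligkeit der ebenen algebraischen Curven,'' Math. Ann. {\bf 10} (1876) 189.

\bibitem{MPW} S.~Mao, A.~O.~Petters and H.~J.~Witt, ``Properties of point mass lenses on a regular polygon and the problem of maximum number of images,'' arXiv:astro-ph/9708111.

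\end{thebibliography}

\end{document}
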